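\documentclass[11pt, a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Uniqueness of the infinite cluster for monotone percolation models with arbitrary avalanches}
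\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study site-percolation models on $\ZZ^d$ in which a monotone map acts on a particle configuration drawn from an increasing, insertion-tolerant family of measures. Panagiotis and Stauffer proved that the infinite cluster is unique at every supercritical parameter if avalanches are connected. We determine what remains true with no assumption on the avalanches. For $d=2$, uniqueness still holds at every supercritical parameter. For $d\geq 3$, it holds outside a countable set of parameters, and this is optimal: every countable subset of $(0,1]$ is the exceptional set of some model. We also show that at an exceptional parameter, removing the particles from a large box alters an infinite expected number of infinite clusters, which recovers the theorem of Panagiotis and Stauffer as a special case.
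\end{abstract}

\section{Introduction}

This article concerns percolation models of the form $\omega^p=T(\xi)\in\{0,1\}^{\ZZ^d}$, $d\geq 2$. Here $\xi$ is a configuration of particles whose law $\PP_p$ increases with $p\in[0,1]$, and $T$ is a monotone map that opens, among others, all vertices carrying sufficiently many particles; precise definitions are given in Section~\ref{sec:Def}. Typical examples are the vertices that topple in a sandpile and the vertices that become infected in bootstrap percolation. Let $\cN$ be the number of infinite clusters of $\omega^p$, and set
\[
p_c:=\inf\{p:\PP_p(\cN\geq 1)>0\},\qquad \cE:=\{p\in(p_c,1]:\PP_p(\cN=1)<1\}.
\]
We call $\cE$ the \emph{exceptional set} of the model.

Uniqueness of the infinite cluster in Bernoulli percolation is due to Aizenman, Kesten, and Newman \cite{AKN87}, with a simpler proof in \cite{GGR88}. The argument of Burton and Keane \cite{BK89} covers all invariant insertion-tolerant measures. Invariance alone is not enough \cite{BK91}, and we refer to \cite{HJ06} for a survey. In our setting $\xi$ is insertion-tolerant but $T(\xi)$ need not be, because the \emph{avalanche} caused by adding particles at one vertex, that is, the set of vertices which become open, may be infinite.

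Answering a question of Fey, Meester, and Redig \cite{FMR09}, Panagiotis and Stauffer \cite{PS26} proved that $\cE=\emptyset$ under assumptions \textbf{R1}--\textbf{R4} on the measures and \textbf{D1}--\textbf{D4} on the map. To our knowledge, this is the most general result available for these models. The only assumption that restricts the geometry of the dynamics is \textbf{D4}, a weak form of the requirement that the avalanche started at $x$ is connected to $x$. It is not available in general when particles jump beyond their nearest neighbours, or when one looks at the vertices that topple at least twice. It is therefore natural to ask whether it can be removed, and we answer this question in every dimension.

For a finite set $F\subset\ZZ^d$, let $\kappa_F(\xi)$ be the number of infinite clusters of $T(\xi)$ that are not clusters of $T(\xi\one_{F^c})$. Thus $\kappa_F$ counts the infinite clusters that are altered when $F$ is emptied. Our main result is the following.

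\begin{theorem}\label{thm:main}
Assume \textbf{R1}--\textbf{R4} and \textbf{D1}--\textbf{D3}.
\begin{enumerate}
\item[(i)] We have $\PP_p(\cN=1)=1$ for all but countably many $p>p_c$.
\item[(ii)] If $d=2$, then $\PP_p(\cN=1)=1$ for every $p>p_c$.
\item[(iii)] If $p>p_c$ and $\EE_p(\kappa_F)<\infty$ for every finite $F$, then $\PP_p(\cN=1)=1$.
\end{enumerate}
\end{theorem}

Property \textbf{D4} implies that $\kappa_F\leq|F|$ (Example~\ref{ex:D4}), so (iii) contains the theorem of \cite{PS26}. The proof also shows that for $p\in\cE$ there are almost surely infinitely many infinite clusters, exactly one of which has positive density.

One might expect the countable set in (i) to be an artefact of the proof. It is not: for $d\geq3$, countability is the only constraint on $\cE$.

\begin{theorem}\label{thm:sharp}
Let $d\geq 3$ and let $E\subset(0,1]$ be countable. There exist a family $(\PP_p)$ satisfying \textbf{R1}--\textbf{R4} and a deterministic map $T$ satisfying \textbf{D1}--\textbf{D3} such that $p_c=0$ and $\cE=E$.
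\end{theorem}

For product measures we prove a further result, which in the plane also covers the critical point. Write $\cN_n$ for the number of infinite clusters that meet $[-n,n]^d$, and let $t$ be the threshold appearing in \textbf{D3}.

\begin{theorem}\label{thm:iid}
Let $\xi$ be i.i.d.\ with $\PP(\xi_o\geq t)>0$, and let $T$ satisfy \textbf{D1}--\textbf{D3}. Then either $\cN\leq1$ almost surely, or $\cN_n/n^{d/2}\to\infty$ in probability. In particular, $\cN\leq 1$ almost surely if $d=2$.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the auxiliary insertion-tolerant configuration introduced in \cite{PS26}. Part (i) follows quickly by combining it with the link between uniqueness and continuity of the percolation probability, which goes back to van den Berg and Keane \cite{vdBK84}. Part (ii) uses a density argument in the style of Newman and Schulman \cite{NS81} and a planar argument in the style of \cite{BK91}. For (iii), we replace the multi-valued map of \cite{PS26} by a second moment estimate. If uniqueness fails, then many boxes are pivotal for attaching an infinite set to the dense cluster. These sets must overlap heavily, and every overlap contributes to $\kappa_F$. A related criterion for the random connection model, called deletion stability, appears in \cite{CL25}.

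Multi-scale constructions of invariant percolations with unexpected properties can be found in \cite{BHS00,HM09}. The one behind Theorem~\ref{thm:sharp} uses a different mechanism, borrowed from random linear codes for the erasure channel \cite{Elias}. Each region of space receives a vector as its colour, and adding particles to a region sets its vector to zero. This merges colour classes arbitrarily far away. A small tilt of the product measure keeps the number of colours at each scale under control, and the geometry is chosen so that the colour classes percolate.

\section{Definitions}\label{sec:Def}

We denote the origin by $o$, and write $B_n(x)=x+\{-n,\dots,n\}^d$ and $B_n=B_n(o)$. The inner vertex boundary of $B_n$ is $\partial B_n$, and $\tau_x$ is the translation by $x$. Densities of subsets of $\ZZ^d$ are computed along the boxes $B_n$. We identify an element of $\{0,1\}^{\ZZ^d}$ with its set of open vertices. The framework below is that of \cite{PS26}.

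\textbf{Definition of underlying randomness.} Fix $t>0$. Let $(\PP_p)_{p\in[0,1]}$ be probability measures on $[0,\infty)^{\ZZ^d}$. We require that any $p_1<p_2<p_3$ admit a coupling $(X,Y,Z)$ of $\PP_{p_1},\PP_{p_2},\PP_{p_3}$, with law $\PP$, such that:
\begin{enumerate}
\item[\textbf{R1}] \textbf{(Translation invariance)} $\PP$ is invariant under translations,
\item[\textbf{R2}] \textbf{(Monotonicity)} $X\leq Y\leq Z$ almost surely,
\item[\textbf{R3}] \textbf{(Insertion tolerance)} for some $\varepsilon>0$ and all $x$, almost surely
\[
\PP(Y_x\geq t\mid X,(Y_y)_{y\neq x})\geq\varepsilon,\qquad \PP(Z_x\geq t\mid X,Y,(Z_y)_{y\neq x})\geq\varepsilon,
\]
\item[\textbf{R4}] \textbf{(Ergodicity)} $\PP$ is ergodic.
\end{enumerate}

\textbf{Definition of dynamics.} Let $T:[0,\infty)^{\ZZ^d}\to\{0,1\}^{\ZZ^d}$ be a Borel map such that:
\begin{enumerate}
\item[\textbf{D1}] \textbf{(Translation invariance)} $T$ commutes with translations,
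\item[\textbf{D2}] \textbf{(Monotonicity)} $\xi\leq\xi'$ implies $T(\xi)\subset T(\xi')$,
\item[\textbf{D3}] \textbf{(Occupation threshold)} $\xi_x\geq t$ implies $x\in T(\xi)$.
\end{enumerate}
The map may be random, in the sense that it depends on an i.i.d.\ field $\Theta$ independent of the particles. In that case $\Theta$ is translated together with $\xi$ in \textbf{D1}, and is held fixed in \textbf{D2} and \textbf{D3}. Adjoining $\Theta$ to $(X,Y,Z)$ preserves ergodicity. We write $\cC_x(\xi)$ for the cluster of $x$ in $T(\xi)$.

\begin{example}\label{ex:D4}
The additional assumption \textbf{D4} of \cite{PS26} is the following: if $\xi'$ is obtained by increasing $\xi$ at a single vertex $x$, then every vertex $y\notin\cC_x(\xi')$ with $|\cC_y(\xi')|=\infty$ satisfies $|\cC_y(\xi)|=\infty$. Under this assumption, an infinite cluster of $T(\xi')$ other than $\cC_x(\xi')$ is open in $T(\xi)$, and so it is a cluster of $T(\xi)$ by \textbf{D2}. Emptying the vertices of $F$ one at a time gives $\kappa_F\leq|F|$.

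For any $T$, every cluster counted by $\kappa_F(\xi)$ contains a connected component of $T(\xi)\setminus T(\xi\one_{F^c})$. Hence Theorem~\ref{thm:main}(iii) also applies whenever these avalanches have a finite expected number of components, whatever their size and location.
\end{example}

\begin{example}
Properties \textbf{D1}--\textbf{D3} hold for the set of vertices that topple at least $k$ times in the Abelian sandpile, with $t=2dk$. They also hold for the toppled set of a sandpile or an activated random walk with longer jumps, and for the final state of bootstrap percolation with an arbitrary monotone update rule. In these models avalanches need not be connected.
\end{example}

\section{Proof of main result}\label{sec:main}

We will use three standard facts. The first two come from the trifurcation count of Burton and Keane \cite{BK89}; see also \cite[Chapter 7]{LP16} and \cite[Section 3]{PS26}.
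\begin{enumerate}
\item[\textbf{F1}] An invariant, ergodic and insertion-tolerant site percolation on $\ZZ^d$ has almost surely at most one infinite cluster.
\item[\textbf{F2}] In an invariant site percolation on $\ZZ^d$, almost surely, for every cluster $\cC$ and every finite set $F$, the set $\cC\setminus F$ has at most two infinite components.
\item[\textbf{F3}] If $\omega$ and $\cA$ are jointly invariant random subsets of $\ZZ^d$, then almost surely every infinite cluster of $\omega$ that meets $\cA$ does so in infinitely many vertices.
\end{enumerate}
The last one follows from the mass-transport principle, as in Step 2 of \cite{PS26}. If $\cC\cap\cA$ is finite and nonempty, let each vertex of $\cC$ divide a unit of mass equally among $\cC\cap\cA$. Then no vertex sends more than one unit, while some receive infinite mass.

We also need a version of insertion tolerance that respects the order of configurations.

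\begin{lemma}\label{lem:lower}
Let $F$ be finite and $c=\varepsilon^{|F|}$. On an extension of the probability space there are an event $H$ and a configuration $Z^-$ with the following properties. On $H$ we have $Z^-\leq Z$, $Z^-=Z$ outside $F$, and $Z\geq t$ on $F$. Moreover, for every bounded measurable $f$,
\begin{equation}\label{eq:lower}
\EE\big(f(X,Y,Z^-,\Theta)\one_H\big)=c\,\EE\big(f(X,Y,Z,\Theta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the operation that keeps $Z_x$ if $Z_x\geq t$, and otherwise replaces it with a sample from the conditional law of $Z_x$ given all other variables and given $Z_x\geq t$. By \textbf{R3}, it maps $\PP$ to a measure bounded by $\varepsilon^{-1}\PP$. Applying it successively at all $x\in F$ produces $Z^+\geq Z$ such that $(X,Y,Z^+,\Theta)$ has a density $g\leq1/c$ with respect to $\PP$. We now reverse this operation. Given $(X,Y,Z,\Theta)=w$, let $H$ occur with probability $cg(w)$, and sample $Z^-$ from the conditional law of the original configuration given that the modified quadruple equals $w$.
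\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] There are 4 steps.

\textbf{Step 1: The principal cluster.} Fix $p_c<p_1<p_2<p_3:=p$ and the corresponding coupling. Following \cite{PS26}, consider
\[
\omega':=T(X)\cup\{x:Y_x\geq t\}.
\]
We have $T(X)\subset\omega'\subset T(Z)$, and $T(X)$ has an infinite cluster almost surely by ergodicity. Since $\omega'$ is ergodic and insertion-tolerant, \textbf{F1} shows that it has a unique infinite cluster $\cG$. Note that $\cG$ does not depend on $Z$. We call the cluster of $T(Z)$ containing $\cG$ \emph{principal}, and all other infinite clusters of $T(Z)$ \emph{stray}. By the ergodic theorem, the principal cluster has a deterministic density $\theta^*>0$.

We claim that almost surely all stray clusters have density zero. Otherwise there is a box $F$ which, with positive probability, meets both $\cG$ and a stray cluster of positive upper density. By Lemma~\ref{lem:lower}, with positive probability $H$ occurs, $Z^-$ has this property, and the principal cluster of $T(Z^-)$ has density $\theta^*$. On this event $T(Z)\supset T(Z^-)\cup F$, so the principal cluster of $T(Z)$ has upper density greater than $\theta^*$. This is a contradiction.

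\textbf{Step 2: Proof of (i).} Let $\theta(p)$ be the $\PP_p$-probability that $o$ is in an infinite cluster, and $s(p)$ the probability that it is in an infinite cluster of density zero. By Step 1, $s(p)$ is the probability that $o$ is in a stray cluster, so $p\in\cE$ if and only if $s(p)>0$. Every infinite cluster of $T(X)$ is contained in $\cG$. Therefore $s(p)\leq\theta(p)-\theta(p_1)$ for every $p_1\in(p_c,p)$. As $\theta$ is nondecreasing,
\[
\sum_{p>p_c}s(p)\leq\sum_{p>p_c}\big(\theta(p)-\theta(p-)\big)\leq1,
\]
and $\cE$ is countable.

For the remaining steps, assume that $p\in\cE$. Let $\cS=\cS(Z)$ be the union of the stray clusters, and let
\[
\cA=\cA(Z):=\{x\in\cS:B_D(x)\cap\cG\neq\emptyset\},
\]
where $D$ is so large that $a:=\PP(o\in\cA)>0$. Since $\cA$ has density $a$, it meets infinitely many stray clusters by Step 1. By \textbf{F3}, it meets each of them in an infinite set.

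\textbf{Step 3: Proof of (ii).} Let $d=2$ and $m>4(2D+2)$. Choose a box $F=B_n$ meeting $m$ distinct stray clusters $V_1,\dots,V_m$, each of which intersects $\cA$. The set $V_i\setminus F$ has finitely many components, so one of them, say $V_i'$, contains infinitely many vertices of $\cA$. Let $\gamma_i$ be an infinite self-avoiding path which starts in $V_i\cap\partial F$ and then stays in $V_i'$. These disjoint paths divide $\mathbb{R}^2\setminus[-n,n]^2$ into $m$ cyclically ordered regions. The set $V_i'$ lies in the union of $\gamma_i$ and the two regions next to it.

The set $\cG\setminus F$ avoids all the paths and has finitely many components. By \textbf{F2}, at most two of them are infinite. Thus there are two regions that contain all but finitely many vertices of $\cG$. Starting from a vertex of $V'_i\cap\cA$ far from $F$, we find a lattice path of length at most $2D$ which avoids $F$ and joins $V_i'$ to one of these two regions. It meets at most $2D+1$ of the paths $\gamma_j$. Consequently, $\gamma_i$ is among the first $2D+2$ paths on one of the two sides of one of the two regions. This holds for all $i$, so $m\leq4(2D+2)$, a contradiction.

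\textbf{Step 4: Proof of (iii).} We will show that $\EE_p(\kappa_{B_D})=\infty$. Fix $\delta\in(0,a/4)$. Approximate the event $\{o\in\cS\}$ by an event depending only on $(X,Y,Z,\Theta)$ in some box $B_r$. Its translates define a random set $\hat\cS=\hat\cS(Z)$, and we may assume that $\PP(o\in\cS\triangle\hat\cS)\leq\delta$. Let $B=B_n$ with $n$ large, and put
\[
J:=(B\cap\hat\cS(Z))\setminus\cS(Z),\qquad\text{so that}\qquad\EE|J|\leq\delta|B|.
\]

For each $y\in B$, let $(H_y,Z^y)$ be given by Lemma~\ref{lem:lower} for $F_y:=B_D(y)$, and let $c=\varepsilon^{|B_D|}$. We take these pairs to be conditionally independent given $(X,Y,Z,\Theta)$. Call $y$ \emph{pivotal} if $H_y$ occurs and $y\in\cA(Z^y)$. For pivotal $y$, define
\[
V_y:=\cC_y(Z^y),\qquad m_y:=|V_y\cap B|,\qquad w_y:=\frac{1}{m_y}\one_{V_y\cap B}.
\]
Set $w_y=0$ for all other $y$, and let $h=\sum_{y\in B}w_y$. We will estimate $\EE\sum_uh(u)^2$ in two ways.

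If $y$ is pivotal, then $F_y$ is open in $T(Z)$ and meets $\cG$, so $V_y$ is disjoint from $\cS(Z)$. Furthermore, $\hat\cS(Z)$ and $\hat\cS(Z^y)$ agree outside $B_{r+D}(y)$. Hence
\[
\sum_{u\in J}w_y(u)\geq1-\frac{|(V_y\cap B)\setminus\hat\cS(Z^y)|+|B_{r+D}|}{m_y}.
\]
The right-hand side is a function of $(X,Y,Z^y,\Theta)$, so \eqref{eq:lower} gives
\begin{align*}
\EE\sum_{u\in J}h(u)&\geq c\,\EE\sum_{y\in\cA\cap B}\Big(1-\frac{|(\cC_y(Z)\cap B)\setminus\hat\cS|+|B_{r+D}|}{|\cC_y(Z)\cap B|}\Big)\\
&\geq c\big(a|B|-\delta|B|-|B_{r+D}||\partial B|\big).
\end{align*}
For the second inequality we grouped the vertices $y$ by cluster, and used that at most $|\partial B|$ infinite clusters meet $B$. For large $n$ the last expression is at least $ca|B|/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\EE\sum_uh(u)^2\geq\frac{c^2a^2}{4\delta}|B|.
\end{equation}

For the upper bound, say that $z$ \emph{alters} $V_y$ if $V_y$ is not a cluster of $T(Z^y\one_{F_z^c})$. Let $y$ and $z$ be pivotal, with $F_y\cap F_z=\emptyset$ and $V_y\cap V_z\neq\emptyset$. We claim that $z$ alters $V_y$ or $y$ alters $V_z$. Suppose not. Since
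\[
Z^y\one_{F_z^c}\leq\min(Z^y,Z^z)\leq Z^y,
\]
\textbf{D2} shows that $V_y$ is a cluster of $T(\min(Z^y,Z^z))$. The same holds for $V_z$, so $V_y=V_z$, and in particular $z\in V_y$. But $Z^y=Z\geq t$ on $F_z$, and $F_z$ meets $\cG$. Thus $V_y$ is the principal cluster of $T(Z^y)$, although $y$ is pivotal. This proves the claim.

For pivotal $y,z$, the sum $\sum_uw_y(u)w_z(u)$ is at most $\min(1/m_y,1/m_z)$, and it vanishes unless $V_y$ meets $V_z$. At most $|B_{2D}||B|$ pairs $(y,z)$ have $F_y\cap F_z\neq\emptyset$. Therefore
\[
\sum_uh(u)^2\leq|B_{2D}||B|+2\sum_{z\in B}\sum_{y\text{ pivotal}}\frac{\one\{z\text{ alters }V_y\}}{m_y}.
\]
By \eqref{eq:lower}, the inner sum has expectation
\[
c\,\EE\sum_{y\in\cA\cap B}\frac{\one\{\cC_y(Z)\text{ is not a cluster of }T(Z\one_{F_z^c})\}}{|\cC_y(Z)\cap B|}\leq c\,\EE_p(\kappa_{B_D}).
\]
Comparing with \eqref{eq:CS}, we obtain $c^2a^2/(4\delta)\leq|B_{2D}|+2c\,\EE_p(\kappa_{B_D})$. The constants $a$, $c$ and $D$ do not depend on $\delta$, so letting $\delta\to0$ completes the proof.
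\end{proof}

\section{Proof of optimality}\label{sec:sharp}

In this section $d\geq3$. We partition $\ZZ^d$ into \emph{cells} $4u+\{-1,0,1,2\}^d$, $u\in\ZZ^d$. We identify a cell with its index $u$, and call the vertex $4u$ its \emph{centre}. Two cells are adjacent if their indices are.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $E=\emptyset$, take $T\equiv1$ and any family satisfying \textbf{R1}--\textbf{R4}. Otherwise write $E=\{q_1,q_2,\dots\}$, allowing repetitions. In Steps 1--4 we construct an invariant random set $M$ of \emph{marked} vertices, together with a colouring of the cells which becomes coarser as $M$ grows. Each cell will have a \emph{type}, and the cells of type $k$ will produce non-uniqueness at $q_k$. In Step 5 we turn this into a model of the required form.

\textbf{Step 1: Towers.} For $j\geq1$ let
\[
R_j=100\cdot8^j,\qquad\Delta_j=2^{10R_j},\qquad h_j=\Delta_1\cdots\Delta_j,
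\]
and let $h_0=1$. Note that $\Delta_{j+1}=\Delta_j^8$ and $h_j\leq\Delta_j^2$. For $j\geq0$, the \emph{tower} of level $j$ is the set of cells
\[
\Lambda_j=[0,h_j)^2\times[0,h_{j+1})\times\{0\}^{d-3}.
\]
Each of its four long faces, viewed as a set of cells of $\Lambda_j$, is divided into $\Delta_{j+1}$ squares of side $h_j$, called \emph{panels}.

For $j\geq1$, cut $\Lambda_j$ into $\Delta_j^9$ horizontal \emph{layers} of height $h_{j-1}$. Cut each layer into $\Delta_j$ parallel \emph{pieces} congruent to $\Lambda_{j-1}$, running in the first coordinate direction in even layers and in the second in odd layers. Each piece is identified with $\Lambda_{j-1}$ by a fixed lattice isometry. Iterating, we obtain subtowers of all lower levels, and those of level $0$ are called \emph{atoms}. The tower $\Lambda_j$ has $\Delta_j^{10}$ pieces and fewer than $\Delta_j^{15}$ cells. We will use two features of this arrangement.
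\begin{enumerate}
\item[\textbf{G1}] If $P$ and $P'$ are pieces in consecutive layers, then $P$ has a panel all of whose cells are adjacent to $P'$.
\item[\textbf{G2}] Each panel of $\Lambda_j$ contains long faces of $\Delta_j/2$ pieces, which lie in distinct layers.
\end{enumerate}

\textbf{Step 2: Colours.} A \emph{state} of $\Lambda_j$ consists of a set of marked vertices and the following data for each subtower of level $1\leq i\leq j$, including $\Lambda_j$ itself: whether or not it is \emph{flagged}, and a list of \emph{checks}. A check is a vector over $\FF$ indexed by the atoms of that subtower. The \emph{type} in $\Lambda_j$ of an atom, and of its cells, is the lowest level of a flagged subtower containing it, or $j+1$ if there is none.

Let $Q(\Lambda_j)$ be the quotient of the $\FF$-vector space with basis the atoms of $\Lambda_j$ by the subspace spanned by all the checks and all the atoms containing a marked vertex. The \emph{colour} of a cell in $\Lambda_j$ is the image of its atom in $Q(\Lambda_j)$. Cells with the same colour in a subtower have the same colour in $\Lambda_j$. Equal colours also remain equal if more vertices are marked. Every check below is supported on atoms of a single type, so $Q(\Lambda_j)$ is the direct sum of the subspaces $Q^k(\Lambda_j)$ generated by the atoms of type $k$.

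We define a law $\mu_j$ on states recursively. Under $\mu_0$, vertices are marked independently with probability $\beta$, where $(1-\beta)^{4^d\Delta_1}=1/2$. Let $j\geq1$, and let $\pi_j$ be the law under which the pieces of $\Lambda_j$ have independent states of law $\mu_{j-1}$. Define
\[
K=(K_1,\dots,K_j),\qquad K_k=\sum_{\text{pieces }P}\dim Q^k(P),
\]
and fix a most likely value $m=(m_1,\dots,m_j)$ of $K$ under $\pi_j$. A sample from $\mu_j$ is obtained as follows.
\begin{enumerate}
\item Sample the states of the pieces from the probability measure proportional to
\[
\exp(-2^{-j}\|K-m\|_1)\,\pi_j .
\]
\item For each $k\leq j$, sample $\max(m_k-2R_j,0)$ independent checks, uniformly among the vectors supported on the atoms that have type $k$ in their piece.
\item Flag $\Lambda_j$ with probability $1/2$, independently of everything else.
\end{enumerate}
Atoms of $\Lambda_j$ that have the same type in their pieces have the same type in $\Lambda_j$ and in all larger towers. So each check is indeed supported on a single type.

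Marking or unmarking one vertex, with all flags and checks fixed, affects only one subtower of each level, and changes its vector $K$ by at most $1$ in $\ell^1$ norm. The product of all the exponential weights therefore changes by a factor of at most $\exp(\sum_{i\geq1}2^{-i})<3$. Hence, for every vertex $x$ of the tower,
\begin{equation}\label{eq:energy}
\beta/3\leq\mu_j(x\text{ is marked}\mid\text{flags, checks, other marks})\leq3\beta.
\end{equation}

\textbf{Step 3: Good cells.} A cell of $\Lambda_0$ is \emph{good} if $\Lambda_0$ has no marked vertex. For $j\geq1$, a cell of $\Lambda_j$ is \emph{good} if it is good in its piece, its colour in $\Lambda_j$ is nonzero, and its monochromatic connected component in $\Lambda_j$ meets every panel of $\Lambda_j$. Good cells of $\Lambda_0$ also have the last two properties. We prove by induction that for every cell $u\in\Lambda_j$ and every $k\leq j+1$,
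\begin{equation}\label{eq:good}
\mu_j(u\text{ is good and has type }k)\geq2^{-\min(k,j)}\big(\tfrac14+2^{-j-2}\big).
\end{equation}
For $j=0$ both sides equal $1/2$. Let $j\geq1$, and write $R=R_j$ and $\Delta=\Delta_j$.

We first record the effect of the exponential weight. The vector $K$ takes at most $\Delta^{15j}$ values, so $\pi_j(K=m)\geq\Delta^{-15j}$. The normalising constant is at least $\pi_j(K=m)$, and therefore
\begin{equation}\label{eq:density}
\text{the law of the pieces under $\mu_j$ is bounded by }\Delta^{15j}\pi_j.
\end{equation}
For the same reason, and because $m$ is a most likely value, $\mu_j(K=m+s)\leq\exp(-2^{-j}\|s\|_1)$ for all $s\in\ZZ^j$. Summing over $s$ gives
\begin{equation}\label{eq:pin}
\mu_j(\|K-m\|_\infty>R)\leq j(3\cdot2^j)^j\exp(-100\cdot4^j).
\end{equation}
Let $f$ be a $[0,1]$-valued function of a state of $\Lambda_{j-1}$, and let $\bar f$ be its average over the pieces. By Hoeffding's inequality, $\pi_j(|\bar f-\mu_{j-1}(f)|>1/\Delta)\leq2\exp(-2\Delta^8)$. With \eqref{eq:density}, this yields
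\begin{equation}\label{eq:LLN}
\mu_j\big(|\bar f-\mu_{j-1}(f)|>1/\Delta_j\big)\leq1/\Delta_j.
\end{equation}
The states of the pieces are exchangeable under $\mu_j$, so it follows that
\begin{equation}\label{eq:TV}
\text{the law of each piece is within $2/\Delta_j$ of $\mu_{j-1}$ in total variation.}
\end{equation}

Now fix $k\leq j$. A piece whose first cell is good and has type $k$ contributes at least $1$ to $K_k$. By induction, this has $\mu_{j-1}$-probability at least $2^{-j-1}$. Hoeffding's inequality then gives $\pi_j(K_k<3R)\leq2\exp(-2\Delta^8)<\pi_j(K=m)$, and hence $m_k\geq3R$. Thus the number of checks of $\Lambda_j$ of type $k$ is $g:=m_k-2R\geq R$.

Next we describe the colours in a more convenient way. Given the pieces, let $W=\bigoplus_PQ^k(P)$, and let $L:W\to\FF^{3R}$ be a uniformly random linear map. If a cell has type $k$ in its piece, we define its \emph{label} to be the image under $L$ of its colour in that piece. Suppose that $\|K-m\|_\infty\leq R$, so that $r:=\dim W-g$ lies in $[R,3R]$, and let $L'$ consist of the first $r$ coordinates of $L$. The images in $W$ of the $g$ checks are independent and uniform. They are linearly independent except with probability at most $2^{-r}$, and $L'$ is surjective except with probability at most $2^{-g}$. Conditionally on the respective event, the span of the checks and the kernel of $L'$ are both uniformly distributed among the $g$-dimensional subspaces of $W$. We can therefore couple them so that they are equal except with probability at most $2\cdot2^{-R}$. When they are equal, cells with the same label have the same colour in $\Lambda_j$, and this colour is zero only if the first $r$ coordinates of the label vanish. For a given cell with nonzero colour in its piece, the latter event has probability at most $2^{-R}$.

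We now explore the tower under $\pi_j$, where the pairs formed by the state of a piece and the restriction of $L$ to it are independent. Reveal the pair of the piece containing $u$, and suppose that $u$ is good and has type $k$ in this piece. Call a cell \emph{useful} if it is good and has type $k$ in its piece, and has the same label as $u$. In an unrevealed piece, any prescribed cell is useful with probability at least $2^{-j-1-3R}\geq\Delta^{-1/2}$.

Suppose that we have reached a useful cell $v$ in a piece $P$, and that the next layer has not been revealed. The monochromatic component of $v$ in $P$ meets every panel of $P$. By \textbf{G1}, we can choose in each piece $P'$ of the next layer a cell adjacent to this component, using only the state of $P$. Reveal the next layer, and call $P'$ \emph{successful} if its chosen cell is useful. Then continue from the chosen cell of one successful piece. Starting from $u$, we run this procedure both upwards and downwards. Given the past, the pieces of a new layer are successful independently, each with probability at least $\Delta^{-1/2}$.

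Say that the exploration \emph{fails} if it reveals a layer with no successful piece, or if it is completed and some panel of $\Lambda_j$ contains no long face of a successful piece. There are $\Delta^9$ layers and $4\Delta^8$ panels. By \textbf{G2}, the probability of failure under $\pi_j$ is at most
\[
(\Delta^9+4\Delta^8)(1-\Delta^{-1/2})^{\Delta/2-1}\leq\Delta^{10}\exp(-\sqrt\Delta/4).
\]
By \eqref{eq:density}, the same bound multiplied by $\Delta^{15j}$ holds under $\mu_j$. If the exploration does not fail, then $u$ is joined to every panel of $\Lambda_j$ by cells with the same label.

Combining these estimates, the probability that $u$ is good in $\Lambda_j$ and has type $k$ in its piece is at least the right-hand side of \eqref{eq:good} for $j-1$, minus
\[
\frac2\Delta+j(3\cdot2^j)^je^{-100\cdot4^j}+3\cdot2^{-R}+\Delta^{15j+10}e^{-\sqrt\Delta/4}\leq4^{-j-1}.
\]
So this probability is at least $2^{-\min(k,j-1)}(\frac14+2^{-j-2})$. Finally, the flag of $\Lambda_j$ does not affect goodness or the types $k<j$, and it turns type $j$ into $j$ or $j+1$ with equal probabilities. This proves \eqref{eq:good}.

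\textbf{Step 4: Infinite volume.} Tile $\ZZ^d$ periodically by translates of $\Lambda_n$, give them independent states of law $\mu_n$, and translate everything by a uniformly chosen vertex of a fundamental domain. Seen from a vertex, the data of levels at most $j$ take finitely many values. By a diagonal argument, these invariant laws converge along a subsequence $n\to\infty$ to an invariant law $\nu$ of a pair $(\psi,M)$. Here $M$ is the set of marked vertices, and the \emph{environment} $\psi$ records the translated partition into cells, the nested tilings by towers, and all flags and checks. Environments form a closed subset $\Omega$ of a countable product of finite sets. The type of a cell in $\psi$ is the lowest level of a flagged tower containing it, or $\infty$ if there is none. Written as inequalities between probabilities of cylinder events, \eqref{eq:energy} passes to the limit:
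\begin{equation}\label{eq:energy2}
\beta/3\leq\nu(x\in M\mid\psi,M\setminus\{x\})\leq3\beta.
\end{equation}

For $j\geq k$, let $G^k_j$ be the event that the cell containing $o$ is good and has type $k$ in its tower of level $j$. These events decrease in $j$, and we call their intersection $G^k$. For $l>j$, let $\Phi_l$ be the proportion of cells with the same property in the tower of level $l$ containing $o$. By \eqref{eq:TV}, the law of the state of this tower is within $\sum_{i>l}2/\Delta_i$ of $\mu_l$. Hence, by \eqref{eq:good} and \eqref{eq:LLN},
\[
\nu(\Phi_l\geq2^{-k-2}-1/\Delta_l)\longrightarrow1\qquad\text{as }l\to\infty.
\]
If $I$ is a translation-invariant event, the mass-transport principle gives $\nu(G_j^k\cap I)=\int_I\Phi_l\,d\nu$. Letting $l\to\infty$ and then $j\to\infty$, we obtain $\nu(G^k\cap I)\geq2^{-k-2}\nu(I)$.

Thus almost every ergodic component of $\nu$ gives positive probability to each $G^k$. Almost every component also satisfies \eqref{eq:energy2}. Indeed, up to null sets, the invariant $\sigma$-algebra is generated by the limits of ergodic averages of local functions, and these do not depend on the mark at $x$. From now on, $(\psi,M)$ is sampled from an ergodic component with both properties.

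\textbf{Step 5: The model.} Put $q_\infty=q_1$, and let $(U_x)$ be i.i.d.\ uniform on $[0,1]$ and independent of $(\psi,M)$. For $x$ in a cell of type $k$, define
\[
\sigma_x=\begin{cases}q_kU_x&\text{if }x\in M,\\ q_k+4U_x&\text{if }x\notin M,\end{cases}
\qquad\text{and let}\qquad M^p=\{x:\sigma_x\leq p\}.
\]
Almost surely, $M^{q_k}$ agrees with $M$ on the cells of type $k$. The pair $(\psi,\sigma)$ is invariant and ergodic. By \eqref{eq:energy2},
\begin{equation}\label{eq:sigma}
\PP\big(p<\sigma_x\leq p'\mid\psi,(\sigma_y)_{y\neq x}\big)\geq\beta(p'-p)/3\qquad\text{for }0\leq p<p'\leq1.
\end{equation}
In particular, $M^p$ has a deterministic density $\rho(p)$, which is strictly increasing in $p$. Moreover, $\rho(p)\leq3\beta+1/4<1/2$.

Take coordinates relative to the centre of any cell of $\psi$. The \emph{backbone} $\Gamma(\psi)$ is the set of vertices with at least $d-1$ coordinates equal to $2$ modulo $4$. It is infinite and connected. The \emph{wire} between two adjacent cells is the segment joining their centres. Its vertices have at least $d-1$ coordinates equal to $0$ modulo $4$. Since $d\geq3$, no wire meets or is adjacent to the backbone.

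For $\psi\in\Omega$ and $S\subset\ZZ^d$, let $T_0(\psi,S)$ be the union of $S$, $\Gamma(\psi)$ and certain wires. The wire between two adjacent cells is included exactly when they have the same finite type $k$ and one of the following holds:
\begin{enumerate}
\item the upper density of $S$ is greater than $\rho(q_k)$;
\item the upper density of $S$ equals $\rho(q_k)$, and the two cells have the same colour in some tower containing both, when $S$ is used as the set of marked vertices.
\end{enumerate}
The map $T_0$ commutes with translations and is increasing in $S$.

It remains to store $\psi$ in the particle configuration without losing monotonicity. After rescaling, we may take $t=4$. Fix a continuous injection $\varphi:\Omega\to[0,1]$. If the first relative coordinate of $x$ is even, set
\[
b(\psi)_x=\varphi(\tau_{-x}\psi),\qquad b(\psi)_{x+e_1}=3-\varphi(\tau_{-x}\psi).
\]
For $\psi'\neq\psi$, the set $\{x:b(\psi')_x>b(\psi)_x\}$ has density $1/2$. Indeed, if the two environments define the same parity, it contains exactly one vertex of each pair $\{x,x+e_1\}$ as above. Otherwise, it consists of the vertices that are odd for $\psi'$.

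Let $\PP_p$ be the law of $\xi^p:=\max(b(\psi),4\cdot\one_{M^p})$. The coupling $(\xi^{p_1},\xi^{p_2},\xi^{p_3})$ satisfies \textbf{R1}, \textbf{R2} and \textbf{R4}. For \textbf{R3}, let $p<p'$ and condition on $\psi$, on $(\sigma_y)_{y\neq x}$, and on $\xi^s_x$ for all $s\leq p$. By \eqref{eq:sigma}, the conditional probability of $\xi^{p'}_x\geq4$ is at least $\beta(p'-p)/3$.

For an arbitrary configuration $\xi$, write $S(\xi)=\{x:\xi_x\geq4\}$, and define
\[
T(\xi):=S(\xi)\cup\bigcup_{\psi'\in\Omega:\ b(\psi')\leq\xi}T_0(\psi',S(\xi)).
\]
Properties \textbf{D1}--\textbf{D3} are immediate. The set $\{\xi:x\in T(\xi)\}$ is a countable union of sets on which $S(\xi)$ satisfies a Borel condition and, possibly, $b(\psi')\leq\xi$ for some $\psi'$ in a given cylinder subset of $\Omega$. The latter condition is closed by compactness, so $T$ is Borel. Since $\rho(p)<1/2$, the only $\psi'$ with $b(\psi')\leq\xi^p$ is $\psi$. Therefore, almost surely,
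\[
T(\xi^p)=T_0(\psi,M^p).
\]

This set contains the backbone, so $p_c=0$. If $p\notin E$, then $\rho(p)\neq\rho(q_k)$ for all $k$, and $T(\xi^p)$ is the union of $M^p$ and a set determined by $\psi$. For $p>0$ it is insertion-tolerant by \eqref{eq:sigma}, so $\cN=1$ by \textbf{F1}.

Finally, let $p=q_k$. The spaces $Q^k$ of the towers of level at least $k$ depend only on the marks in cells of type $k$, so they are the same for $M^p$ as for $M$. On $G^k$, let $\mathcal U$ be the set of cells that can be reached from the cell of $o$ along included wires. It is infinite, because it meets all the panels of towers of arbitrarily high level. Each cell of $\mathcal U$ has the same nonzero colour as the cell of $o$ in all sufficiently large towers, so it contains no vertex of $M^p$. A neighbour of a vertex of a wire lies either in the same cell or on the same wire. It follows that the included wires between cells of $\mathcal U$ form an entire cluster of $T(\xi^p)$. This cluster is infinite and disjoint from the backbone. As $G^k$ has positive probability, $q_k\in\cE$.
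\end{proof}

\section{Proof for product measures}\label{sec:iid}

The argument below counts the clusters merged by a sprinkling, as in \cite{BT17}. The amount of sprinkling is comparable to the square root of the volume, which is the scale of the fluctuations exploited in \cite{AKN87,GGR88}.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Suppose that $\PP(\cN\geq2)>0$. Then some box $F$ meets two infinite clusters with probability $a>0$. Tile $\ZZ^d$ periodically by translates of $F$, and call those contained in $B_n$ \emph{blocks}. Their number $m$ is of order $n^d$. To \emph{fill} a block means to replace each of its entries smaller than $t$ by an independent sample of $\xi_o$ conditioned on $\xi_o\geq t$. Fill the blocks in a uniformly random order, and let $\xi^k$ be the configuration after $k$ steps. Fix $A>0$, and consider $k\leq K:=\lfloor A\sqrt m\rfloor$.

Let $q=\PP(\xi_o\geq t)^{|F|}$, and let $I,I'$ be independent uniform sets of $k$ blocks. The density $g_k$ of $\xi^k$ with respect to the law of $\xi$ is the average over $I$ of $q^{-k}\one\{\xi\geq t\text{ on the blocks of }I\}$. Thus
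\[
\EE(g_k^2)=\EE\big(q^{-|I\cap I'|}\big)\leq\sum_{l=0}^k\binom kl\Big(\frac1q-1\Big)^l\Big(\frac km\Big)^l\leq e^{A^2/q}.
\]
By the Cauchy--Schwarz inequality, events whose probability tends to $1$ for $\xi$ have the same property for $\xi^k$, uniformly in $k\leq K$.

Let $\theta$ be the probability that $o$ is in an infinite cluster. By the ergodic theorem, with probability tending to $1$, at least $3am/4$ blocks meet two infinite clusters of $T(\xi)$, and $(\theta+o(1))|B_n|$ vertices of $B_n$ lie in infinite clusters. The same then holds for $T(\xi^k)$. Since $T(\xi)\subset T(\xi^k)$, only $o(m)$ vertices of $B_n$ lie in an infinite cluster of $T(\xi^k)$ but not of $T(\xi)$. Hence, with probability tending to $1$ uniformly in $k\leq K$, at least $am/2$ blocks contain two vertices that lie in infinite clusters of $T(\xi)$ and are not connected in $T(\xi^k)$. None of these blocks has been filled.

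On this event, with conditional probability at least $a/2$, the next step merges two clusters, each of which contains one of the $\cN_n$ original infinite clusters meeting $B_n$. By Markov's inequality, the event fails for only $o(K)$ values of $k<K$, with probability tending to $1$. The number of merging steps minus the sum of their conditional probabilities has mean zero and variance at most $K$. So, with probability tending to $1$, there are at least $aK/4$ merging steps, which forces $\cN_n\geq aK/4$. As $A$ is arbitrary, $\cN_n/n^{d/2}\to\infty$ in probability. For $d=2$ this is impossible, since $\cN_n\leq|\partial B_n|=8n$.
\end{proof}

\begin{remark}
The measures in Theorem~\ref{thm:sharp} are not product measures. The exponential weights in their definition serve precisely to suppress the fluctuations used in the last proof. We have not been able to decide whether $\cE$ can be nonempty when $d\geq3$ and every $\PP_p$ is a product measure. In such an example $\cE$ would be countable, and at each of its points we would have both $\EE_p(\kappa_F)=\infty$ for some finite $F$ and $\cN_n/n^{d/2}\to\infty$ in probability.
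\end{remark}

\end{document}
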